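\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\wt}{\mathsf{wt}}

\begin{document}
\title{Popular Roommates via 3-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Deciding whether a roommates instance with strict preferences has a {\em popular matching} is known to be NP-hard. We give a short proof by a direct reduction from 3-coloring. Each vertex of the input graph becomes a triangular prism, each edge becomes three edges, and the popular matchings of the resulting instance are in bijection with the proper 3-colorings. The argument counts votes and needs no earlier result on popular matchings. It also gives hardness for complete preference lists, for lists of length at most seven, and for {\em dominant} matchings.
\end{abstract}

\section{Introduction}
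\label{intro}
A {\em roommates instance} is a graph $G=(V,E)$ together with a strict ranking, at each vertex, of the neighbors of that vertex. An edge {\em blocks} a matching if both its endpoints would rather use this edge than keep what the matching gives them, and a matching that no edge blocks is {\em stable}. Every bipartite instance has a stable matching~\cite{GS62}. A general instance may have none, and Irving's algorithm~\cite{Irv85} decides in polynomial time whether it has one. This paper is about the corresponding question for a weaker requirement, which is defined by majority vote.

\subsection{Popular Matchings}
A vertex compares two matchings by comparing its partners in them, and it regards being unmatched as the worst outcome. For matchings $N$ and $M$, let $\Delta(N,M)$ be the number of vertices that prefer $N$ minus the number that prefer $M$. The following notion is due to G\"ardenfors~\cite{Gar75}.

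\begin{definition}
A matching $M$ in $G$ is {\em popular} if $\Delta(N,M)\le 0$ for all matchings $N$ in $G$.
\end{definition}

The {\em popular roommates problem} asks whether a given instance has a popular matching. Kavitha~\cite{Kav18} and, independently, Gupta, Misra, Saurabh, and Zehavi~\cite{GMSZ21} proved it NP-hard in 2018. Our contribution is a simpler proof of their theorem. The proof covers two restricted classes of instances at no extra cost.

\begin{theorem}
\label{main-thm}
It is NP-hard to decide whether a roommates instance with strict preference lists has a popular matching. This remains true if all lists have length at most~$7$, and it remains true if all lists are complete.
\end{theorem}

The same reduction applies to a subclass of popular matchings studied in~\cite{CK18}.

\begin{definition}
A popular matching $M$ is {\em dominant} if $\Delta(N,M)<0$ for all matchings $N$ with $|N|>|M|$.
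\end{definition}

\begin{theorem}
\label{second-thm}
It is NP-hard to decide whether a roommates instance with strict preference lists has a dominant matching.
\end{theorem}

Theorem~\ref{second-thm} was also first proved in~\cite{Kav18}. That paper shows further that the dominant matching problem stays hard on instances with a stable matching. We do not reprove this refinement.

\subsection{Background and Related work}
Kavitha's proof~\cite{Kav18} (see also~\cite{FKPZ19}) reduces from 1-in-3 SAT. It arranges gadgets in four levels, with 38 vertices per clause, and analyzes them through the LP theory of popular matchings in bipartite graphs. Gupta et al.~\cite{GMSZ21} reduce from a partitioned version of vertex cover. They use three kinds of gadgets and the characterization of popularity by forbidden alternating paths and cycles~\cite{HK13}.

The simplest earlier proof that we know of is by Cseh, Faenza, Kavitha, and Powers~\cite[Section~5]{CFKP22}, and it has two stages. The first shows, by a reduction from 3SAT, that it is NP-hard to decide whether a bipartite instance has a matching that is both stable and dominant. The second turns the instances of the first stage into roommates instances. The analysis draws on structural theorems about popular and dominant matchings. Hardness for complete lists was proved separately by Cseh and Kavitha~\cite{CK21}, using an enlarged version of the four-level construction.

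\medskip

\noindent{\bf Techniques.}
Our reduction has one stage and one gadget. The gadget is a triangular prism whose nine edges split into three perfect matchings, and these play the role of the three colors. The main task in such a reduction is to show that a popular matching cannot use the gadgets in an unintended way. We do this for all gadgets at once, by adding up the results of three fixed elections. After that, a monochromatic edge loses an election by five votes to three, and a proper coloring is certified by checking the nine edges of one prism. The only outside result used is the NP-hardness of 3-coloring.

Several ingredients have precedents. Triangles with cyclic preferences go back to~\cite{GS62} and occur in the earlier hardness proofs. The closest relative of our prism is the ``triple selector'' of~\cite{GMSZ21}, where two such triangles, attached to other gadgets, make a three-way choice. Adding up several elections amounts to comparing with a {\em mixed} matching, as in Kavitha, Mestre, and Nasre~\cite{KMN11}. Writing votes as edge weights and bounding them by a dual solution is standard~\cite{BIM10,KMN11}, and our bound uses an odd-set term in the sense of Edmonds~\cite{Edm65}. Finally, Ganesh et al.~\cite{GVNP20} reduce 3-coloring to a different roommates problem, on disjoint stable matchings, with a six-vertex gadget that has three stable matchings.

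\medskip

\noindent{\em Organization of the paper.}
Section~\ref{prelims} fixes notation. Section~\ref{sec:hardness} builds the instance and determines the form of its popular matchings, and Section~\ref{sec:proof} relates them to proper colorings. Section~\ref{sec:domn} deduces Theorem~\ref{second-thm}.

\section{Preliminaries}
\label{prelims}
We write $M(x)$ for the partner of $x$ in a matching $M$. If $x$ is unmatched we put $M(x)=x$, and $x$ ranks itself below all its neighbors. Let $\vote_x(y,y')$ be $1$ if $x$ prefers $y$ to $y'$, be $-1$ if $x$ prefers $y'$ to $y$, and be $0$ if $y=y'$. Then
\begin{equation}
\label{eq:votes}
\Delta(N,M)=\sum_{x\in V}\vote_x(N(x),M(x)).
\end{equation}
For an edge $(x,y)$, put $\wt_M(x,y)=\vote_x(y,M(x))+\vote_y(x,M(y))$. If $M$ is perfect, then every vertex unmatched in $N$ votes for $M$. Grouping the other votes by the edges of $N$ gives
\begin{equation}
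\label{eq:weights}
\Delta(N,M)=\sum_{(x,y)\in N}\wt_M(x,y)\;-\;|\{x\in V: N(x)=x\}|.
\end{equation}

A {\em proper 3-coloring} of a graph $H$ is a map $f\colon V(H)\to\{0,1,2\}$ with $f(u)\ne f(v)$ for all edges $(u,v)$. Garey, Johnson, and Stockmeyer~\cite{GJS76} proved that deciding whether $H$ has a proper 3-coloring is NP-complete, even when $H$ has maximum degree at most~4.

\section{Hardness of the popular roommates problem}
\label{sec:hardness}
Let $H$ be a graph on the vertex set $\{1,\ldots,n\}$. We build a roommates instance $G=(V,E)$ on $6n$ vertices. Subscripts of $a$ and $b$ are taken modulo~3.

\medskip

\noindent{\em Prisms.}
For each vertex $v$ of $H$, take six vertices $a^v_i,b^v_i$, where $i=0,1,2$. We omit the superscript when only one prism is involved. Their preferences are
\[
a_i\colon\ a_{i+1}\succ a_{i-1}\succ b_i
\qquad\qquad
b_i\colon\ b_{i+1}\succ a_i\succ b_{i-1}.
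\]
We call the three vertices on such a list the {\em prism neighbors} of its owner. A prism has three {\em $a$-edges} $(a_i,a_{i+1})$, three {\em $b$-edges} $(b_i,b_{i+1})$, and three {\em rungs} $(a_i,b_i)$; see Fig.~\ref{fig:prism}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vtx/.style={circle,draw,inner sep=1.5pt},
  rnk/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\foreach \p/\ang in {0/90,1/210,2/330}{
  \node[vtx] (a\p) at (\ang:3.1) {$a_{\p}$};
  \node[vtx] (b\p) at (\ang:1.15) {$b_{\p}$};}
\foreach \p/\q/\w/\z in {0/1/1.8pt/0.4pt,1/2/0.4pt/0.4pt,2/0/0.4pt/1.8pt}{
  \draw[line width=\w] (a\p) -- node[rnk,pos=0.2]{1} node[rnk,pos=0.8]{2} (a\q);
  \draw[line width=\w] (b\p) -- node[rnk,pos=0.22]{1} node[rnk,pos=0.78]{3} (b\q);
  \draw[line width=\z] (a\p) -- node[rnk,pos=0.3]{3} node[rnk,pos=0.78]{2} (b\p);}
\end{tikzpicture}
\caption{A prism. The numbers show how each vertex ranks its prism neighbors. The thick edges form the matching $S_0$.}
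\label{fig:prism}
\end{figure}

\noindent{\em Links.}
For each edge $(u,v)$ of $H$ with $u<v$ and each $i=0,1,2$, add the {\em link} $(a^u_i,a^v_i)$. The vertex $a^v_i$ ranks this link above all its prism neighbors, and $a^u_i$ ranks it below all its prism neighbors. Links on the same side of a list are ordered arbitrarily.

\medskip

\noindent{\em Padding.}
Any set of further edges may be added, provided that both endpoints rank each such edge below all their prism neighbors. These {\em padding edges} are needed only to obtain complete lists.

\medskip

The nine edges of a prism are partitioned by the three perfect matchings
\[
S_k=\{(a_k,a_{k+1}),\ (b_k,b_{k+1}),\ (a_{k-1},b_{k-1})\},\qquad k=0,1,2.
\]
For any map $f\colon V(H)\to\{0,1,2\}$, let $M_f$ be the perfect matching of $G$ that uses $S_{f(v)}$ in the prism of each $v$.

\begin{lemma}
\label{lem:structure}
Every popular matching in $G$ equals $M_f$ for some map $f$.
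\end{lemma}
\begin{proof}
Let $M$ be popular, and let $N_k$ be the matching that uses $S_k$ in every prism. Define the {\em score} of a vertex $x$ as $s(x)=\sum_{k=0}^2\vote_x(N_k(x),M(x))$. By~(\ref{eq:votes}) and the popularity of $M$,
\[
\sum_{x\in V}s(x)=\Delta(N_0,M)+\Delta(N_1,M)+\Delta(N_2,M)\le 0.
\]
The vertices $N_0(x),N_1(x),N_2(x)$ are the three prism neighbors of $x$. So $s(x)$ is $-2$, $0$, or $2$ when $M(x)$ is the first, second, or third of them. It is $-3$ when $M(x)$ ranks above all three, and $3$ when $M(x)$ ranks below all three. The scores of the two endpoints of an edge of $M$ therefore add up as follows.
\[
\begin{array}{c|c|c|c}
\ a\text{-edge}\ & \ b\text{-edge}\ & \ \text{rung}\ & \ \text{link}\ \\ \hline
\ -2+0=-2\ & \ -2+2=0\ & \ 2+0=2\ & \ 3-3=0\
\end{array}
\]
Each remaining vertex is unmatched or is matched by a padding edge. Call such a vertex {\em loose}; its score is $3$.

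Suppose that in the prism of $v$ the matching $M$ has $p_v$ $a$-edges, $r_v$ rungs, and $\ell_v$ loose vertices. Then
\begin{equation}
\label{eq:sum}
\sum_{v=1}^n\,(2r_v+3\ell_v-2p_v)=\sum_{x\in V}s(x)\le 0.
\end{equation}
A matching contains at most one edge of a triangle. Hence $p_v\le 1$, and some $b^v_i$ is not matched by a $b$-edge. No link is incident to $b^v_i$, so this vertex is matched by a rung or is loose. Thus $r_v+\ell_v\ge 1$.

It follows that every term on the left of~(\ref{eq:sum}) is nonnegative. So every term is zero, which forces $p_v=r_v=1$ and $\ell_v=0$. Let $(a_k,a_{k+1})$ be the $a$-edge of $M$ in this prism. The rung must then be $(a_{k-1},b_{k-1})$. The vertices $b_k$ and $b_{k+1}$ are neither loose nor matched by rungs, so they are matched to each other. Thus $M$ uses $S_k$ in this prism. \qed
\end{proof}

It remains to decide which of the matchings $M_f$ are popular. Section~\ref{sec:proof} proves the following.

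\begin{theorem}
\label{thm:redn}
The matching $M_f$ is popular in $G$ if and only if $f$ is a proper 3-coloring of $H$.
\end{theorem}

By Lemma~\ref{lem:structure} and Theorem~\ref{thm:redn}, the instance $G$ has a popular matching exactly when $H$ is 3-colorable, and $G$ can be built in polynomial time. If $H$ has maximum degree at most 4 and we add no padding, every list has length at most $3+4=7$. If we add all missing edges as padding, every list is complete. This gives Theorem~\ref{main-thm}.

\section{Proof of Theorem~\ref{thm:redn}}
\label{sec:proof}
Write $M=M_f$. In both directions we display the calculation for color~$0$, that is, for $S_0=\{(a_0,a_1),(b_0,b_1),(a_2,b_2)\}$. For color $k$, add $k$ to every subscript.

\subsection{Popularity forces a proper coloring}

\begin{lemma}
\label{lem:proper}
If $f(u)=f(v)$ for some edge $(u,v)$ of $H$, then $M$ is not popular.
\end{lemma}
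\begin{proof}
Say $u<v$ and $f(u)=f(v)=0$. In each of the two prisms, replace the edges $(a_0,a_1)$ and $(a_2,b_2)$ of $M$ by the edge $(a_1,a_2)$. Then add the link $(a^u_0,a^v_0)$, and call the resulting matching $N$. The five vertices $a^u_1,a^u_2,a^v_1,a^v_2,a^v_0$ prefer $N$. The three vertices $a^u_0,b^u_2,b^v_2$ prefer $M$. All other vertices keep their partners, so $\Delta(N,M)=2$. \qed
\end{proof}

\subsection{The converse}

\begin{lemma}
\label{lem:popular}
If $f$ is a proper 3-coloring of $H$, then $M$ is popular.
\end{lemma}
\begin{proof}
In the prism of $v$, set $\alpha_x=1$ for the two vertices $x=a^v_i$ with $i\ne f(v)$, and set $\alpha_x=-1$ for the other four vertices. Thus $\sum_{x\in V}\alpha_x=-2n$. We claim that every edge $(x,y)$ of $G$ satisfies
\begin{equation}
\label{eq:cover}
\wt_M(x,y)\ \le\
\begin{cases}
\alpha_x+\alpha_y+2 & \text{if $(x,y)$ is a $b$-edge,}\\
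\alpha_x+\alpha_y & \text{otherwise.}
\end{cases}
\end{equation}
\begin{itemize}
\item Consider a prism of color $0$, where $\alpha=1$ exactly on $a_1$ and $a_2$. The table shows that~(\ref{eq:cover}) holds with equality on all nine edges.
\[
\begin{array}{c|ccc|ccc|ccc}
xy & \,a_0a_1\, & \,a_1a_2\, & \,a_2a_0\, & \,a_0b_0\, & \,a_1b_1\, & \,a_2b_2\, & \,b_0b_1\, & \,b_1b_2\, & \,b_2b_0\,\\ \hline
\vote_x(y,M(x)) & 0 & 1 & 1  & -1 & -1 & 0 & 0 & 1  & 1\\
\vote_y(x,M(y)) & 0 & 1 & -1 & -1 & 1  & 0 & 0 & -1 & -1\\ \hline
\alpha_x+\alpha_y & 0 & 2 & 0 & -2 & 0 & 0 & -2 & -2 & -2
\end{array}
\]
\item A link $(a^u_i,a^v_i)$ has weight $0$, since one endpoint prefers it to its partner and the other does not. As $f$ is proper, at most one of $u,v$ has color $i$. So at least one endpoint has $\alpha=1$, and $\alpha_x+\alpha_y\ge 0$.
\item A padding edge has weight $-2\le\alpha_x+\alpha_y$.
\end{itemize}

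Now let $N$ be any matching. It contains at most one $b$-edge from each prism, hence at most $n$ in all. In~(\ref{eq:weights}), bound the weight of each edge of $N$ by~(\ref{eq:cover}), and bound the contribution $-1$ of each unmatched vertex $x$ by $\alpha_x$. This gives
\[
\Delta(N,M)\ \le\ \sum_{x\in V}\alpha_x+2n\ =\ 0.
\]
Hence $M$ is popular. \qed
\end{proof}

Lemmas~\ref{lem:proper} and~\ref{lem:popular} together prove Theorem~\ref{thm:redn}.

\section{Dominant matchings}
\label{sec:domn}
By Lemma~\ref{lem:structure}, a popular matching in $G$ is perfect. No matching is larger, so the extra condition in the definition of dominance holds vacuously. Hence $G$ has a dominant matching exactly when $H$ is 3-colorable. This proves Theorem~\ref{second-thm}, under either of the restrictions on lists in Theorem~\ref{main-thm}.

\end{document}
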